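\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Recovering affine curves from $L$-functions via Frobenius cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Booher and Voloch showed that the complement of four rational points in the
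projective line over a finite field of odd characteristic is determined, up to
Frobenius twist, by its tame abelian $L$-functions. We give a short proof, valid
in every characteristic, by Fourier inversion on the Galois group. We also give
short proofs of their refinement using a single character and of their theorem
recovering a plane curve from Artin--Schreier $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Different global fields can share a zeta function. For number fields this goes
back to Gassmann \cite{Ga}, and for curves over a finite field it happens exactly
when the Jacobians are isogenous \cite{Ta}. The $L$-functions of abelian covers
carry more information, which suggests the following.

\begin{Question}
Which abelian $L$-functions are enough to reconstruct a curve over a finite
field, and how does one read the curve off from them?
\end{Question}

Several answers use infinitely many $L$-functions.
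\begin{itemize}
\item Cornelissen, de Smit, Li, Marcolli and Smit \cite{CDL} show that a global
field is determined by its group of Dirichlet characters together with their
$L$-functions.
\item Booher and Voloch \cite{BV20} recover a projective curve of genus at least
two from unramified characters over all extensions of the constant field. They
rely on a model-theoretic theorem of Zilber \cite{Zi}.
\item Castle, Dan-Cohen and Hasson \cite{CDH} extend Zilber's theorem to
generalized Jacobians, and deduce the ramified analogue conjectured in
\cite{BV21}. This again uses model theory and all constant field extensions.
\end{itemize}

Our subject is the main theorem of \cite{BV21}, which needs $L$-functions over
the ground field only. Characters are continuous homomorphisms to $\C^\times$. An
isomorphism $\psi\colon G\to G'$ of abelian Galois groups \emph{preserves
$L$-functions} if $L(T,\chi\circ\psi)=L(T,\chi)$ for every character $\chi$ of
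$G'$.

\begin{Theorem}\label{thm:main}
Let $U$ be the complement of four rational points in $\PP^1_{\F_q}$. Let
$\Gamma_U$ be the Galois group of the largest tame abelian extension of $\F_q(x)$
that is unramified over $U$. The $L$-functions of the characters of $\Gamma_U$
determine $U$ up to Frobenius twist: if an isomorphism $\Gamma_U\to\Gamma_{U'}$
preserves $L$-functions, then $U'$ is isomorphic to a Frobenius twist of $U$.
\end{Theorem}

For odd $q$ this is \cite[Theorem 1.3]{BV21}. It is proved there in two sharper
forms, both concerning a finite ray class field, with $q=9$ treated separately.
One says that an isomorphism preserving $L$-functions comes from a map of curves
\cite[Theorem 3.22]{BV21}. The other singles out one character whose $L$-function
determines $U$ \cite[Theorem 3.18]{BV21}. We prove both, including $q=9$, as
Theorems~\ref{thm:iso} and~\ref{thm:single}.

The argument of \cite{BV21}, the only earlier one we know, diagonalizes the
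Cartier operator on a Fermat curve, passes to $L$-functions by a theorem of
R\"uck \cite{Ru}, and identifies the right character by an induction on base-$p$
digits with several cases. Our proof of Theorems~\ref{thm:main}
and~\ref{thm:iso} uses none of these steps. Fourier inversion of the
\emph{degrees} of the $L$-functions gives the inertia groups, and Fourier
inversion of their \emph{linear coefficients} then gives the Frobenius cosets.
The inertia groups force $\psi$ to come from an automorphism $\sigma$ of
$\F_q^\times$. The Frobenius cosets force $\sigma(t)+\sigma(1-t)=1$, so $\sigma$
is a field automorphism. Digits occur in the very statement of
Theorem~\ref{thm:single}, and there we replace the induction by one identity.

We also give a short proof of the other theorem announced in the introduction of
\cite{BV21}, stated there for odd $q$ as Theorem 1.5.

\begin{Theorem}\label{thm:plane}
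Given $q=p^r$ and $d\ge1$, there is an explicit list of $O(q^4d^{12})$
polynomials $f\in\F_q[x,y]$ with the following property. Every absolutely
irreducible $F\in\F_q[x,y]$ of degree $d$ can be computed, up to a scalar, from
the $L$-functions of the covers $z^p-z=f$ of the curve $F=0$.
\end{Theorem}

\begin{Remark}
Several of the ideas below are borrowed.
\begin{enumerate}
\item Fourier inversion is used in \cite[Theorem 2.5]{BV20} to find the points of
a curve in its Jacobian. Snowden \cite{Sn} recovers addition in a finite field by
viewing Jacobi sums as the Fourier transform of the line $x+y=1$; see also
\cite[\S18.5.2]{WZ}. In the last two works the coordinates on $(\F_q^\times)^2$
are given, whereas here they must be found.
\item Recovering multiplication first and addition second is familiar from
Uchida \cite{Uc}, and detecting punctures on a line by Kummer covers from
Nakamura \cite{Na}.
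\item From \cite{BV21} we keep the Kummer model of the ray class field, the
ramification count and the symmetry $n\mapsto(q-1)/2-n$ in
Section~\ref{ss:single} (from an argument credited there to Z.~Brady), and the
indicator polynomials and majority vote in Section~\ref{sec:plane}. No result of
\cite{BV21} is assumed.
\end{enumerate}
\end{Remark}

\section{\texorpdfstring{$L$}{L}-functions and Frobenius Cosets}

Throughout, $k=\F_q$ with $q=p^r$.

\subsection{Tame Class Fields}

Let $E/k(x)$ be a finite abelian extension with group $G$. For a place $P$ of
$k(x)$, let $I_P\subset G$ be the inertia group and $\Phi_P\subset G$ the set of
Frobenius elements. This \emph{Frobenius coset} is a coset of $I_P$, and it
generates the decomposition group. Suppose that $P$ is rational, and that
$w\in E$ satisfies $w^{q-1}=h\in k(x)$ with $h(P)\ne0,\infty$. Then
\begin{equation}\label{eq:kummer}
g(w)/w=h(P)\qquad\text{for all } g\in\Phi_P,
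\end{equation}
because $g(w)/w$ lies in $k^\times$ and is congruent to $w^{q-1}$ at a place
above $P$.

Let $\Sigma\subset\PP^1(k)$ have at least three elements. Write $E_\Sigma$ for
the largest abelian extension of $k(x)$ that is unramified outside $\Sigma$ and
has exponent dividing $q-1$. For a rational point $M\notin\Sigma$, write
$E_{\Sigma,M}$ for the largest tame abelian extension that is unramified outside
$\Sigma$ and in which $M$ splits completely. This is the \emph{ray class field}
of modulus $\sum_{P\in\Sigma}[P]$ used in \cite{BV21}, where its Galois group is
written as the group of rational points of a generalized Jacobian.

\begin{Lemma}\label{lem:fields}
The field $E_\Sigma$ is generated by the $(q-1)$st roots of the units on
$\PP^1\setminus\Sigma$, and $E_{\Sigma,M}$ by the roots of those units $h$ with
$h(M)=1$. In both extensions the groups $I_P$, $P\in\Sigma$, are cyclic of order
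$q-1$, and any two of them meet trivially.
\end{Lemma}

\begin{proof}
The description of $E_\Sigma$ is Kummer theory, since $\PP^1\setminus\Sigma$ has
trivial Picard group. An everywhere unramified extension of $k(x)$ in which $M$
splits is trivial, so the group of $E_{\Sigma,M}$ is generated by inertia. Tame
abelian inertia at a rational point is cyclic of order dividing $q-1$. Hence
$E_{\Sigma,M}\subset E_\Sigma$, and \eqref{eq:kummer} gives its description.

Given distinct $P,R\in\Sigma$, take $h$ of degree one with its zero at $P$ and
its pole at a third point of $\Sigma$, scaled so that $h(M)=1$ if $M$ is given.
A $(q-1)$st root of $h$ generates a subextension of degree $q-1$ that is totally
ramified at $P$ and unramified at $R$. Thus $|I_P|=q-1$ and $I_P\cap I_R=1$.
\end{proof}

\subsection{Inverting the \texorpdfstring{$L$}{L}-functions}

For a character $\chi$ of $G$, let $\chi(P)$ be the average of $\chi$ over
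$\Phi_P$. It is the value at Frobenius if $\chi$ is unramified at $P$, and zero
otherwise. By definition
\begin{equation}\label{eq:linear}
L(T,\chi)=\prod_P\bigl(1-\chi(P)T^{\deg P}\bigr)^{-1},\qquad\text{so}\qquad
L'(0,\chi)=\sum_{P\in\PP^1(k)}\chi(P).
\end{equation}
We need one standard fact. If $\chi$ has conductor $\mathfrak f\neq0$, then
$L(T,\chi)$ is a polynomial of degree $\deg\mathfrak f-2$
\cite[Chapter VII, \S7]{We}. If $\mathfrak f=0$, it is
$1/((1-\zeta T)(1-q\zeta T))$ for a root of unity $\zeta$, a rational function of
degree $-2$. So for $E=E_\Sigma$ or $E_{\Sigma,M}$ and every $\chi$,
\begin{equation}\label{eq:degree}
\deg L(T,\chi)=|\Sigma|-2-\#\{P\in\Sigma:\chi(I_P)=1\}.
\end{equation}

\begin{Proposition}\label{prop:cosets}
Let $E$ be $E_\Sigma$ or $E_{\Sigma,M}$, with $|\Sigma|<q-1$. The abstract group
$G$ and the function $\chi\mapsto L(T,\chi)$ determine the collection
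$\{\Phi_P:P\in\PP^1(k)\}$ of subsets of $G$. Hence an isomorphism between two
such groups that preserves $L$-functions carries one collection onto the other.
\end{Proposition}

\begin{proof}
A function $\mu$ on $G$ is determined by its Fourier transform
$\chi\mapsto\sum_g\mu(g)\chi(g)$. For $A\subset G$, let $\delta_A$ be the
indicator function of $A$ divided by $|A|$.

By \eqref{eq:degree}, $\deg L(T,\chi)$ is the transform of
$(|\Sigma|-2)\delta_{\{1\}}-\sum_{P\in\Sigma}\delta_{I_P}$. So the degrees
determine $\bigcup_{P\in\Sigma}I_P$. The groups $I_P$ are exactly the cyclic
subgroups of order $q-1$ inside this union, since a generator of such a subgroup
lies in some $I_P$.

By \eqref{eq:linear}, $L'(0,\chi)$ is the transform of
$\mu=\sum_{P\in\PP^1(k)}\delta_{\Phi_P}$. The terms with $P\notin\Sigma$ take
integer values, and the others add up to at most $|\Sigma|/(q-1)<1$. So the
cosets $\Phi_P$ with $P\notin\Sigma$ are the singletons $\{g\}$ with
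$\mu(g)\ge1$, and
\[
W=\bigcup_{P\in\Sigma}\Phi_P=\{g\in G:\mu(g)\notin\Z\}.
\]
Finally, for $P\in\Sigma$ the only coset of $I_P$ contained in $W$ is $\Phi_P$.
Indeed, any other coset misses $\Phi_P$ and meets each remaining $\Phi_R$ at most
once, so fewer than $q-1$ of its elements lie in $W$.
\end{proof}

\section{The Line with Four Punctures}

A \emph{semilinear automorphism} of $\PP^1$ is an element of $\PGL_2(k)$ composed
with an automorphism of the field $k$. Two open subsets of $\PP^1$ are isomorphic
up to Frobenius twist exactly when a semilinear automorphism takes one to the
other.

\subsection{The Ray Class Cover}\label{ss:cover}

Take $\Sigma=\{0,1,\infty\}$ and $M=\lambda$. By Lemma~\ref{lem:fields},
\[
E_{\Sigma,\lambda}=k(x,w_0,w_1),\qquad w_0^{q-1}=\frac x\lambda,\qquad
w_1^{q-1}=\frac{1-x}{1-\lambda}.
\]
We identify $G$ with $(k^\times)^2$, where $(u,v)$ sends $(w_0,w_1)$ to
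$(uw_0,vw_1)$. Applying \eqref{eq:kummer} to $w_0$, $w_1$ and $w_0/w_1$ gives
\begin{gather}
\Phi_t=\Bigl\{\Bigl(\frac t\lambda,\frac{1-t}{1-\lambda}\Bigr)\Bigr\}
\qquad\text{for } t\in k\setminus\{0,1\},\label{eq:unram}\\
\Phi_0=\Bigl\{v=\frac1{1-\lambda}\Bigr\},\qquad
\Phi_1=\Bigl\{u=\frac1\lambda\Bigr\},\qquad
\Phi_\infty=\Bigl\{\frac uv=\frac{\lambda-1}\lambda\Bigr\}.\label{eq:ram}
\end{gather}
In particular $I_0=k^\times\times1$, $I_1=1\times k^\times$, and $I_\infty$ is
the diagonal.

\subsection{Isomorphisms Preserving \texorpdfstring{$L$}{L}-functions}

\begin{Theorem}\label{thm:iso}
Let $q\ne4$ and $|\Sigma|=|\Sigma'|=3$. Every isomorphism
\[
\psi\colon\Gal(E_{\Sigma,M}/k(x))\to\Gal(E_{\Sigma',M'}/k(x))
\]
that preserves $L$-functions is induced by a semilinear automorphism of $\PP^1$
taking $\Sigma$ to $\Sigma'$ and $M$ to $M'$.
\end{Theorem}

\begin{proof}
If $q=3$, the inertia groups are the three subgroups of order two in
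$(\Z/2)^2$, and $\psi$ is determined by how it matches them. Every matching is
realized, since $\PGL_2(\F_3)$ is the full symmetric group of $\PP^1(\F_3)$.

Let $q\ge5$, and mark the objects of the second cover with primes. By
Proposition~\ref{prop:cosets}, $\psi$ matches the three ramified Frobenius cosets
of one cover with those of the other. Choose coordinates on the two lines so that
$\Sigma=\Sigma'=\{0,1,\infty\}$ and $\psi(\Phi_P)=\Phi'_P$ for $P=0,1,\infty$.
Write $M=\lambda$ and $M'=\lambda'$.

Then $\psi(I_P)=I'_P$, so $\psi$ preserves both factors of $(k^\times)^2$ and the
diagonal. Hence
\[
\psi(u,v)=(\sigma(u),\sigma(v))
\]
for an automorphism $\sigma$ of the group $k^\times$. By \eqref{eq:ram},
$\sigma(\lambda)=\lambda'$ and $\sigma(1-\lambda)=1-\lambda'$. For each
$t\in k\setminus\{0,1\}$, Proposition~\ref{prop:cosets} gives
$t'\in k\setminus\{0,1\}$ with $\psi(\Phi_t)=\Phi'_{t'}$. By \eqref{eq:unram}
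this now reads $\sigma(t)=t'$ and $\sigma(1-t)=1-t'$. Setting $\sigma(0)=0$, we
obtain
\[
\sigma(t)+\sigma(1-t)=1\qquad\text{for all }t\in k.
\]
Taking $t=a/(a+b)$ gives $\sigma(a)+\sigma(b)=\sigma(a+b)$ when $a+b\ne0$. The
same holds when $a+b=0$, as any automorphism of $k^\times$ fixes $-1$. So
$\sigma$ is a field automorphism. The corresponding semilinear automorphism of
$\PP^1$ fixes $0,1,\infty$ and takes $\lambda$ to $\lambda'$. It lifts to the
isomorphism of ray class fields that is $\sigma$ on $k$ and sends $x,w_0,w_1$ to
$x,w_0',w_1'$, and this lift induces $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $q\le5$, then $U$ has at most two rational points, so all choices of $U$ are
equivalent under $\PGL_2(k)$. Let $q>5$, and let $\Sigma,\Sigma'$ be the
complements of $U,U'$. The quotient of $\Gamma_U$ by its $(q-1)$st powers is
$\Gal(E_\Sigma/k(x))$, so we get an isomorphism $\psi$ between the groups of
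$E_\Sigma$ and $E_{\Sigma'}$ that preserves $L$-functions. Pick $M\in\Sigma$. By
Proposition~\ref{prop:cosets}, $\psi(\Phi_M)=\Phi'_{M'}$ for some
$M'\in\Sigma'$. So $\psi$ matches the decomposition groups at $M$ and $M'$. The
quotients by these are the groups of $E_{\Sigma\setminus\{M\},M}$ and
$E_{\Sigma'\setminus\{M'\},M'}$, and Theorem~\ref{thm:iso} applies.
\end{proof}

\subsection{Using a Single Character}\label{ss:single}

Now let $q$ be odd and put $m=(q-1)/2$. Write $\res n$ for the least non-negative
residue of $n$ modulo $q-1$. Multiplying $n$ by $p$ cyclically permutes the $r$
base-$p$ digits of $\res n$. Call $n$ \emph{small} if $0<n<m$ and every digit of
$n$ is at most $(p-1)/2$. All $r$ digits of $m$ equal $(p-1)/2$, so $m-n$ is
small whenever $n$ is.

Fix a prime $\fp$ of $\Z[\mu_{q-1}]$ above $p$ and identify its residue field
with $k$. Let $\omega\colon k^\times\to\mu_{q-1}$ be the inverse of reduction.
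For a non-trivial character $\chi$ of a ray class group, let $f_\chi$ be the
degree of the polynomial $L(T,\chi)\bmod\fp$.

\begin{Theorem}\label{thm:single}
Let $q$ be odd, let $P_1,\dots,P_4\in\PP^1(k)$ be distinct, and let $C\to\PP^1$
be the cover with function field $E_{\{P_2,P_3,P_4\},P_1}$. Its Galois group has
a character $\chi$ such that
\begin{enumerate}
\item $\chi$ has order $q-1$;
\item $C/\ker\chi$ has genus $(q-3)/2$;
\item $C\to C/\ker\chi$ is unramified away from the points above $P_2$;
\item for $0<n<m$, we have $f_{\chi^n}=1$ exactly when $n$ is small.
\end{enumerate}
The characters with these properties are $\chi,\chi^p,\dots,\chi^{p^{r-1}}$.

Let $\chi'$ be such a character for $P_1',\dots,P_4'$. If the reductions of
$L'(0,\chi)$ and $L'(0,\chi')$ modulo $\fp$ are conjugate over $\F_p$, then a
semilinear automorphism takes $P_1$ to $P_1'$, $P_2$ to $P_2'$ and $\{P_3,P_4\}$
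to $\{P_3',P_4'\}$.
\end{Theorem}

\begin{Remark}
Being small is the condition $C(n)$ of \cite{BV21}. There $f_\chi$ is defined as
the dimension of the part of the $\chi$-eigenspace of regular differentials on
which the Cartier operator is bijective. R\"uck's theorem \cite{Ru} says that
this is the degree of $L(T,\chi)\bmod\fp$; it is needed only to compare the two
wordings. (Changing the convention for Frobenius replaces $\chi$ by $\chi^{-1}$.)
\end{Remark}

Choose the coordinate with $(P_1,P_2,P_3,P_4)=(\lambda,\infty,0,1)$. In the
notation of Section~\ref{ss:cover}, the characters of $G$ are
$\chi_{b,c}(u,v)=\omega(u)^{-b}\omega(v)^{-c}$ with $0\le b,c<q-1$. The next
lemma is the classical congruence for Jacobi sums; compare
\cite[Proposition 3.10]{BV21}.

\begin{Lemma}\label{lem:jacobi}
Let $0<b,c<q-1$. If $b+c=q-1$ then $L(T,\chi_{b,c})=1$, and otherwise
\[
L(T,\chi_{b,c})\equiv1-\binom{b+c}{b}\lambda^b(1-\lambda)^c\,T\pmod\fp.
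\]
Thus $f_{\chi_{b,c}}=1$ if and only if $b+c<q-1$ and adding $b$ to $c$ in base
$p$ involves no carry.
\end{Lemma}

\begin{proof}
By \eqref{eq:degree}, the polynomial $L(T,\chi_{b,c})$ is constant if $b+c=q-1$
and linear otherwise. In the linear case $\chi_{b,c}$ ramifies at $0,1,\infty$,
so \eqref{eq:linear} and \eqref{eq:unram} give
\[
L'(0,\chi_{b,c})\equiv\lambda^b(1-\lambda)^c\sum_{t\in k^\times}t^{-b}(1-t)^{q-1-c}
\pmod\fp.
\]
The sum is minus the coefficient of $X^b$ in
$(1-X)^{q-1-c}=(1-X^q)(1-X)^{-c-1}$, and that coefficient is $\binom{b+c}{b}$. By
Lucas's theorem it is non-zero modulo $p$ exactly when there is no carry, in
which case $b+c\le q-1$.
\end{proof}

We also need the following, which is equivalent to \cite[Lemma 3.24]{BV21}. It is
proved in Section~\ref{ss:digits}.

\begin{Lemma}\label{lem:digits}
If $0<b<q-1$ and $\res{nb}<m$ for every small $n$, then $b$ is a power of $p$.
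\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\chi=\chi_{b,c}$. Its kernel meets $I_0,I_1,I_\infty$ in subgroups of orders
$\gcd(b,q-1)$, $\gcd(c,q-1)$ and $e=\gcd(b+c,q-1)$. So (3) says that $b$ and $c$
are prime to $q-1$, and this implies (1). In that case $C/\ker\chi\to\PP^1$ has
degree $q-1$, with $1,1,e$ geometric points above $0,1,\infty$. By
Riemann--Hurwitz the genus is $(q-1-e)/2$, so (2) says that $e=2$.

In particular $b=c=p^i$ satisfies (1)--(3). It satisfies (4) by
Lemma~\ref{lem:jacobi}, since $\res{np^i}$ has the same digits as $n$.

Conversely, assume (1)--(4), and let $n$ be small. Applying (4) and
Lemma~\ref{lem:jacobi} to both $n$ and $m-n$ gives
\[
\bigl(\res{nb}+\res{(m-n)b}\bigr)+\bigl(\res{nc}+\res{(m-n)c}\bigr)<4m.
\]
As $b$ and $c$ are odd, each bracket is congruent to $m$ modulo $2m$, so each
equals $m$. All four residues are positive, hence less than $m$. By
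Lemma~\ref{lem:digits}, $b$ and $c$ are powers of $p$.

Suppose $b\ne c$. Then $r\ge2$, and $n=(p+1)/2$ is less than $m$ but not small.
The numbers $nb$ and $nc$ each have one non-zero digit, in different positions,
so they add without a carry. By (4) and Lemma~\ref{lem:jacobi} we must have
$n(b+c)=q-1$. But then $e=b+c>2$, a contradiction. So $b=c=p^i$ for some $i$.

The last assertion is trivial for $q=3$, where $\lambda=-1$. For $q>3$,
Lemma~\ref{lem:jacobi} gives
\[
L'(0,\chi)\equiv-2\bigl(\lambda(1-\lambda)\bigr)^{p^i}\pmod\fp.
\]
The hypothesis therefore says that
$\lambda'(1-\lambda')=\sigma(\lambda)(1-\sigma(\lambda))$ for an automorphism
$\sigma$ of $k$. So $\lambda'$ is $\sigma(\lambda)$ or $1-\sigma(\lambda)$, and
one of $t\mapsto\sigma(t)$ and $t\mapsto1-\sigma(t)$ is the required map.
\end{proof}

\begin{Remark}
Conditions (1)--(3) only concern how $\ker\chi$ meets the inertia groups, and the
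degrees of the $L$-functions determine those groups. So the $L$-functions
themselves show which character to use, once one of the three inertia groups is
chosen to play the role of $I_{P_2}$.
\end{Remark}

\subsection{Proof of Lemma~\ref{lem:digits}}\label{ss:digits}

Build up $m=\frac{p-1}2(1+p+\dots+p^{r-1})$ by adding its $r(p-1)/2$ summands
$p^i$ one at a time. In each addition $n+p^i$ both terms are small. So
$\res{nb}+\res{p^ib}<2m$, which means that
$\res{(n+p^i)b}=\res{nb}+\res{p^ib}$. Let $s$ be the sum of the digits of $b$.
The numbers $\res{p^ib}$ are the cyclic shifts of $b$, so
\[
2m>\res{mb}=\frac{p-1}2\sum_{i=0}^{r-1}\res{p^ib}
=\frac{p-1}2\,s\,(1+p+\dots+p^{r-1})=sm.
\]
Hence $s=1$. \qed

\section{Plane Curves}\label{sec:plane}

Let $q$ again be arbitrary, and let $F\in k[x,y]$ be absolutely irreducible of
degree $d$. Let $C$ be the smooth projective model of $F=0$. The poles of $x$ and
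$y$ form at most $d$ geometric points, which we call infinite. Their complement
is $C^\circ$. We will find enough points of the curve to interpolate $F$.

\subsection{Affine Exponential Sums}

Let $\ell$ be the least positive integer prime to $p$ with $Q=q^\ell\ge4d^4$, so
that $Q\le4d^4q^2$. Let $\Tr\colon\F_Q\to\F_p$ be the trace and
$\zeta=\exp(2\pi i/p)$. For $f\in k[x,y]$, the equation $z^p-z=f$ defines the
character $\chi_f(g)=\zeta^{g(z)-z}$ of the absolute Galois group of $k(C)$. It
is unramified on $C^\circ$. If it ramifies at every infinite place, the Euler
product shows that the coefficient of $T^\ell$ in $TL'(T,\chi_f)/L(T,\chi_f)$ is
\[
S(f)=\sum_{P\in C^\circ(\F_Q)}\zeta^{\Tr f(P)}.
\]
To force this ramification without changing $S(f)$, put $N=2d^2+1$ and
\[
h_i(X)=X^{pi+1}(X^Q-X),\qquad f^{(i,j)}=f+h_i(x)+h_j(y)\qquad(1\le i,j\le N).
\]

\begin{Lemma}\label{lem:vote}
For more than half of the pairs $(i,j)$, the character of $f^{(i,j)}$ ramifies at
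every infinite place. Hence the $L$-functions of these $N^2$ characters determine
$S(f)$ by majority vote.
\end{Lemma}

\begin{proof}
Let $P$ be an infinite place, say a pole of $x$, of order $e\le d$. Fix $j$, and
suppose that $s\ge1$ indices $i_1,\dots,i_s$ give characters unramified at $P$.
The $h_i$ have distinct degrees prime to $p$, so every non-trivial $\F_p$-linear
combination of them has degree prime to $p$. The equations
$z^p-z=h_{i_a}(x)-h_{i_1}(x)$, $2\le a\le s$, therefore define an extension of
$k(x)$ of degree $p^{s-1}$ that is totally ramified at $\infty$. Its compositum
with $k(C)$ is unramified at $P$, so $p^{s-1}$ divides $e$, and $s\le d$. Summing
over $j$ and $P$, at most $d^2N<N^2/2$ pairs fail. Finally $S(f^{(i,j)})=S(f)$,
since each $h_i$ vanishes on $\F_Q$.
\end{proof}

Any reducible equation $z^p-z=f^{(i,j)}$ belongs to the minority and may be
discarded.

\subsection{Interpolating the Equation}

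\begin{proof}[Proof of Theorem~\ref{thm:plane}]
As $p\nmid\ell$, there is $\gamma\in k$ with $\Tr\gamma=1$. For each orbit $A$ of
$\Gal(\F_Q/k)$ on $\F_Q^2$, put
\[
f_A=\gamma\sum_{(a,b)\in A}\bigl(1-(x-a)^{Q-1}\bigr)\bigl(1-(y-b)^{Q-1}\bigr)\in k[x,y].
\]
Our list consists of the $f^{(i,j)}$ with $f=0$ or $f=f_A$. It has at most
$(Q^2+1)N^2=O(q^4d^{12})$ members. By Lemma~\ref{lem:vote}, their $L$-functions
determine
\[
S(f_A)-S(0)=(\zeta-1)\cdot\#\{P\in C^\circ(\F_Q):(x(P),y(P))\in A\}.
\]
So they determine the image $Z$ of $C^\circ(\F_Q)$ in $\F_Q^2$, which is a union
of orbits.

The genus of $C$ is at most $d^2/2$, so the Hasse--Weil bound gives
$\#C(\F_Q)>Q-d^2\sqrt Q\ge2d^4$. At most $d$ of these points are infinite, and at
most $d$ lie over any one point of the plane. Thus $|Z|>2d^3-1\ge d^2$. By
B\'ezout's theorem, the polynomials of degree at most $d$ that vanish on $Z$ are
the scalar multiples of $F$. Solving this linear system recovers $F$.
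\end{proof}

\end{document}
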